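\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\CRS}{CRS}
\DeclareMathOperator{\supp}{supp}

\title{Multisections of universal plane curves and hypersurfaces}
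\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first prove that if $n$ distinct points can be chosen continuously on every smooth hypersurface of degree $d\ge2$ in $\PP^N$, then $d$ divides $n$. In particular, the universal smooth hypersurface has no continuous section. This proves a conjecture of Farb.

We then study the monodromy of the family of smooth plane curves of degree $d\ge4$. We show that it does not lift to the mapping class group of the surface with any nonempty finite set of marked points.

As an application, we solve Farb's point-choosing problem for plane curves of every degree other than $3$. A nonempty finite set of fixed cardinality can be chosen continuously on every smooth plane curve of degree $d$ if and only if $d=3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $U_{d,N}$ denote the space of smooth complex hypersurfaces of degree $d$ in $\PP^N$, and let
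\[E_{d,N}=\{(X,x)\in U_{d,N}\times\PP^N\mid x\in X\}\longrightarrow U_{d,N}\]
be the universal hypersurface. For $n\ge1$, an \emph{$n$-multisection} assigns to each $X\in U_{d,N}$ an unordered set of $n$ distinct points of $X$, depending continuously on $X$. The basic example is the set of nine flexes of a smooth plane cubic. Farb's \emph{point-choosing problem} \cite[Question~3.1]{Farb} asks for which $d$, $N$ and $n$ an $n$-multisection exists. He conjectured \cite[Conjecture~3.2]{Farb} that there is no continuous section when $d\ge3$ and $N\ge2$.

Earlier work on this problem concerns plane cubics. W.~Chen \cite{Chen} proved that in this case $n$ must be a multiple of $9$. Banerjee--Chen \cite{BC} ruled out $n=18$, showed that every $9$-multisection is homotopic to the flexes, and constructed multisections that are not homotopic to those given by torsion points. The algebraic multisections were classified by McMullen in the appendix to \cite{BC}. There are also results for the universal curve over the whole moduli space of genus-$g$ curves. Its holomorphic sections over Teichm\"uller space were determined by Hubbard \cite{Hubbard} and Earle--Kra \cite{EK}, and L.~Chen--Salter \cite{CS} proved that for $g\ge4$ it has no continuous section over any finite cover.

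In this paper, we prove that cubics are the only plane curves on which points can be chosen at all.

\begin{maintheorem}[Theorem~\ref{thm: plane}]\label{thm: A}
Let $d\ge1$ and $d\ne3$. Then $E_{d,2}\to U_{d,2}$ has no $n$-multisection for any $n\ge1$.
\end{maintheorem}

\begin{remark}
Theorem~\ref{thm: A} also excludes holomorphic and algebraic multisections. Over Zariski open subsets of $U_{d,2}$ there are many multisections, such as the flexes or the points of contact of the bitangents; see \cite[Section~3.2]{Farb}. The theorem says that for $d\ge4$ every such construction, algebraic or not, breaks down at some smooth curve.
\end{remark}

The main step is a statement about fundamental groups. Let $S$ be a smooth plane curve of degree $d$, and let
\[\rho\colon\pi_1(U_{d,2})\longrightarrow\Mod(S)\]
be the monodromy. For a finite set $P\subset S$, let $\Mod(S,P)$ be the mapping class group of $S$ with the points of $P$ marked. Its elements may permute $P$.

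\begin{maintheorem}[Theorem~\ref{thm: no lift}]\label{thm: B}
Let $d\ge4$, and let $P\subset S$ be finite and nonempty. Then $\rho$ does not lift to a homomorphism $\pi_1(U_{d,2})\to\Mod(S,P)$.
\end{maintheorem}

Theorem~\ref{thm: B} does not follow from \cite{CS}, because a lift of $\rho$ need not factor through the image of $\rho$. We prove it by reducing to the case of a single marked point. That case is covered by the next theorem, which holds in every dimension.

\begin{maintheorem}[Theorem~\ref{thm: divisibility}]\label{thm: C}
Let $d\ge2$ and $N\ge2$. If $E_{d,N}\to U_{d,N}$ has an $n$-multisection, then $d$ divides $n$. In particular it has no continuous section, so \cite[Conjecture~3.2]{Farb} is true.
\end{maintheorem}

We now explain the proofs. They rest on two ideas, each with a parallel in Zhong's work \cite{Zhong} on the rigidity of the period map.

The first idea is a cup product obstruction. It resembles the fact that two extensions fit together into a three-step, or \emph{bi-affine}, representation only if the cup product of their classes vanishes \cite[Section~2.1]{Zhong}. Our obstruction has $\ZZ/d\ZZ$ coefficients and $N$ extension classes in place of two. The classes come from the coefficients of a diagonal hypersurface. Their product has order $d$, and we show that an $n$-multisection forces $n$ times the product to vanish.

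The second idea is to study a homomorphism by restricting it to the part of the group that lives on the surface cut along a curve, and then to recover the remaining generators from braid and commutation relations; compare \cite[Section~3]{Zhong}. We cut along a vanishing cycle. The centralizer of the corresponding loop acts on $H_1(S)$ by a bi-affine representation whose extensions do not split. This confines the support of any lift of the loop to one annulus and a collection of disks. We then use the relations to show that the supports of certain commuting loops are disjoint, and deduce that no marked point is moved.

\begin{remark}
Several other ingredients are classical. Our generators of $\pi_1(U_{d,2})$ come from the method of real morsification of A'Campo \cite{ACampo} and Gusein-Zade \cite{GZ}; a full presentation, on similar generators, was found by L\"onne \cite{Lonne}. Canonical reduction systems were applied to homomorphisms from braid groups by Castel \cite{Castel}, and to section problems in \cite{CS}. Estimates for permutations satisfying the braid relation go back to Artin \cite{Artin} and Lin \cite{Lin}.
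\end{remark}

\begin{remark}
For $N\ge3$, Theorem~\ref{thm: C} gives only a necessary condition, and we do not decide whether multisections of degree divisible by $d$ exist. For plane cubics we add nothing to \cite{Chen,BC}.
\end{remark}

\noindent\textbf{Outline.}
In Section~\ref{sec: 2}, we compute a cup product on the family of diagonal hypersurfaces and prove Theorem~\ref{thm: C}. In Section~\ref{sec: 3.1}, we construct generators of $\pi_1(U_{d,2})$. In Section~\ref{sec: 3.2}, we describe the image of one generator under a lift of the monodromy. In Sections~\ref{sec: 3.3} and~\ref{sec: 3.4}, we compare different generators and prove Theorem~\ref{thm: B}. In Section~\ref{sec: 4}, we deduce Theorem~\ref{thm: A}.

\section{Cup products and the degree of a multisection}\label{sec: 2}
In this section, let $d\ge2$, $N\ge2$ and $U=U_{d,N}$. The points of an $n$-multisection form an $n$-sheeted covering space of $U$. Theorem~\ref{thm: C} is therefore a special case of the following result, in which the points are not required to be distinct.

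\begin{theorem}\label{thm: divisibility}
Let $\pi\colon U'\to U$ be an $n$-sheeted covering, not necessarily connected. Suppose that there is a continuous map $s\colon U'\to\PP^N$ such that $s(y)$ lies on the hypersurface $\pi(y)$ for every $y\in U'$. Then $d$ divides $n$.
\end{theorem}

\subsection{Extension classes on the diagonal family}
For a continuous function $\psi\colon Y\to\CC^*$, let $[\psi]\in H^1(Y;\ZZ/d\ZZ)$ be the pullback of the standard generator. We have $[\psi\psi']=[\psi]+[\psi']$.

Let $T=(S^1)^N$, where $S^1\subset\CC^*$ is the unit circle, and define
\[\iota\colon T\longrightarrow U,\qquad
(z_1,\dots,z_N)\longmapsto\{x_0^d+z_1x_1^d+\dots+z_Nx_N^d=0\}.\]
The cup product
\[\alpha=[z_1]\cup\dots\cup[z_N]\]
generates $H^N(T;\ZZ/d\ZZ)\cong\ZZ/d\ZZ$.

\begin{remark}
Each $[z_i]$ classifies an extension of the trivial $\pi_1(T)$-module $\ZZ/d\ZZ$ by itself. For $N=2$, the class $\alpha$ is the obstruction to fitting the two extensions into a bi-affine representation, by the same matrix computation as in \cite[Section~2.1]{Zhong}.
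\end{remark}

Let $E\subset T\times\PP^N$ be the pullback of $E_{d,N}$ along $\iota$. Let $\widehat E\subset T\times S^{2N+1}$ be its preimage under the Hopf fibration.

\begin{lemma}\label{lem: cup vanishes}
The pullback of $\alpha$ to $\widehat E$ is zero.
\end{lemma}
\begin{proof}
Consider $S^1\times\widehat E$, and let $\lambda$ be the coordinate on the first factor. Put $b_0=\lambda$ and $b_i=\lambda z_i$ for $1\le i\le N$. Then
\[b_0x_0^d+\dots+b_Nx_N^d=0,\]
and the summands are not all zero. So they cannot all be nonnegative real numbers. That is, the open sets
\[O_i=\{b_ix_i^d\notin[0,\infty)\},\qquad 0\le i\le N,\]
cover $S^1\times\widehat E$.

On $O_i$ the function $x_i$ has no zeros, and $b_ix_i^d$ takes values in a contractible subset of $\CC^*$. Hence $[b_i]=-d[x_i]=0$ on $O_i$, so $[b_i]$ comes from the cohomology of the pair $(S^1\times\widehat E,O_i)$. Since the $O_i$ cover, the product of the $[b_i]$ vanishes. As $[\lambda]\cup[\lambda]=0$, we obtain
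\[0=[\lambda]\cup([\lambda]+[z_1])\cup\dots\cup([\lambda]+[z_N])=[\lambda]\cup\alpha.\]
The lemma now follows from the K\"unneth formula.
\end{proof}

Let $\eta\in H^2(\PP^N;\ZZ)$ be the hyperplane class.

\begin{corollary}\label{cor: relation}
There are classes $y_k\in H^{N-2k}(T;\ZZ/d\ZZ)$ such that
\begin{equation}\label{eq: relation}
\alpha=\sum_{k\ge1}y_k\cup\eta^k\qquad\text{in }H^N(E;\ZZ/d\ZZ).
\end{equation}
\end{corollary}
\begin{proof}
The circle bundle $\widehat E\to E$ has Euler class $-\eta$. By Lemma~\ref{lem: cup vanishes} and the Gysin sequence, $\alpha=y\cup\eta$ for some $y\in H^{N-2}(E;\ZZ/d\ZZ)$.

By the Lefschetz hyperplane theorem, $H^m(\PP^N,X;\ZZ/d\ZZ)=0$ for every smooth hypersurface $X$ and every $m\le N-1$. The Serre spectral sequence gives the same vanishing for the pair $(T\times\PP^N,E)$. Therefore $y$ extends to $T\times\PP^N$, where it is a polynomial in $\eta$ with coefficients in $H^*(T;\ZZ/d\ZZ)$.
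\end{proof}

\subsection{Proof of the divisibility theorem}
To dispose of the right-hand side of \eqref{eq: relation}, we use that the multisection is defined over all of $U$.

\begin{lemma}\label{lem: restriction zero}
For $m\ge2$, the map $\iota^*\colon H^m(U;\ZZ)\to H^m(T;\ZZ)$ is zero.
\end{lemma}
\begin{proof}
A permutation of $x_1,\dots,x_N$ lies in the connected group $\PGL_{N+1}(\CC)$, so it acts trivially on $H^m(U;\ZZ)$. Hence every class in the image of $\iota^*$ is an element of $H^m(T;\ZZ)=\bigwedge^m\ZZ^N$ that is invariant under permutations of the standard basis $e_1,\dots,e_N$. The transposition of $i_1$ and $i_2$ changes the sign of the coefficient of $e_{i_1}\wedge\dots\wedge e_{i_m}$. So all coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: divisibility}]
Put $c=s^*\eta\in H^2(U';\ZZ)$, and let $\pi_T\colon T'\to T$ be the pullback of $\pi$ along $\iota$. The map $s$ induces a map $T'\to E$ over $T$. Pulling back \eqref{eq: relation} gives
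\[\pi_T^*\alpha=\sum_{k\ge1}\pi_T^*y_k\cup c^k|_{T'}.\]
Apply the transfer of $\pi_T$. By the projection formula and the compatibility of the transfer with pullback,
\[n\alpha=\sum_{k\ge1}y_k\cup\iota^*\big(\pi_*(c^k)\big).\]
Here $\pi_*(c^k)\in H^{2k}(U;\ZZ)$, so every term vanishes by Lemma~\ref{lem: restriction zero}. Since $\alpha$ has order $d$, we conclude that $d$ divides $n$.
\end{proof}

\section{Non-existence of lifts of the monodromy of plane curves}\label{sec: 3}
In this section, let $d\ge4$, $U=U_{d,2}$ and $G=\pi_1(U)$. The fiber $S$ has genus $g=(d-1)(d-2)/2\ge3$. A \emph{lift} of $\rho$ is a homomorphism
\[\phi\colon G\longrightarrow\Mod(S,P),\]
with $P$ finite and nonempty, whose composition with the forgetful map $\Mod(S,P)\to\Mod(S)$ is $\rho$. Our goal is the following.

\begin{theorem}\label{thm: no lift}
For $d\ge4$, the monodromy $\rho$ has no lift.
\end{theorem}

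\subsection{Preliminaries}\label{sec: 3.1}
Our generators are indexed by the grid $I=\{1,\dots,d-1\}^2$. Call $(i,j)$ \emph{even} if $i+j$ is even. Two distinct indices $(i,j)$ and $(k,l)$ are
\begin{itemize}
\item \emph{neighbors} if $|i-k|+|j-l|=1$;
\item \emph{apart} if $|i-k|\ge2$, or $|j-l|\ge2$, or both are even.
\end{itemize}
A subset of $I$ is \emph{connected} if any two of its elements are joined within it by a chain of neighbors.

\begin{proposition}\label{prop: generators}
The group $G$ is generated by elements $\sigma_{ij}$, $(i,j)\in I$, with the following properties.
\begin{enumerate}
\item $\rho(\sigma_{ij})$ is the Dehn twist $T_{a_{ij}}$ about a simple closed curve $a_{ij}$.
\item If two indices are neighbors, then their generators satisfy the braid relation, and their curves intersect once.
\item If two indices are apart, then their generators commute. Hence their curves can be made disjoint.
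\end{enumerate}
\end{proposition}
\begin{proof}
The space $U$ is the complement of an irreducible hypersurface $\Delta$ in the projective space of all curves of degree $d$. We use the classical fact that the nodes of a reduced nodal plane curve can be smoothed independently \cite[Section~4.7]{Sernesi}: near such a curve, $\Delta$ is a normal crossings divisor with one branch for each node.

\smallskip
\noindent\textbf{Step 1: Constructing the elements.}
Let $\cR$ be the space of monic real polynomials $p$ of degree $d$ with $d-1$ distinct real critical points $x_1<\dots<x_{d-1}$. It is parametrized by these points and the constant term, so it is contractible. Put $c_i(p)=p(x_i)$. For $i<k$, the difference
\begin{equation}\label{eq: difference}
c_k(p)-c_i(p)=\sum_{r=i}^{k-1}\int_{x_r}^{x_{r+1}}p'(x)\,dx
\end{equation}
is a homogeneous polynomial of degree $d$ in the critical points. The summands alternate in sign. If we shrink all the intervals of integration but one, only the remaining summand survives. Thus \eqref{eq: difference} is a nonzero polynomial, and if $k-i\ge2$ it takes both signs on $\cR$. In the latter case it takes every real value, by homogeneity and connectedness.

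For $p,q\in\cR$ and $t\in\CC$, let $C(p,q,t)$ be the projective closure of the curve
\[p(x)-q(y)=t.\]
It is smooth at infinity, since $x^d-y^d$ is squarefree. It is singular exactly when $t$ is one of the real numbers
\[t_{ij}=c_i(p)-c_j(q).\]
For generic $(p,q)$ these numbers are distinct. The contractible space $B=\cR\times\cR\times\{\operatorname{Im}t>0\}$ maps to $U$, and we use it as the base point.

For any $(p,q)$, all singularities of $C(p,q,t_{ij})$ are nodes. One of them is $(x_i,y_j)$, where $y_j$ is the $j$-th critical point of $q$. The local fundamental group of $U$ at this curve is abelian. So the positive loop around the branch of $\Delta$ belonging to $(x_i,y_j)$, based at $C(p,q,t_{ij}+\varepsilon\sqrt{-1})$ for small $\varepsilon>0$, is a well-defined element $\sigma_{ij}\in G$. It is locally constant in $(p,q)$, and hence independent of $(p,q)$. Property (1) is the Picard--Lefschetz formula.

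\smallskip
\noindent\textbf{Step 2: Generation.}
A complex polynomial $F(x,y)$ of degree $d$ whose top-degree part is squarefree has $(d-1)^2$ critical points, counted with multiplicity. Let $W$ be the set of such $F$ having $(d-1)^2$ distinct nonzero critical values. It is Zariski open in the cone over $U$, so $\pi_1(W)\to G$ is surjective.

Forgetting the constant term makes $W$ a fiber bundle whose fiber is $\CC$ minus $(d-1)^2$ points. The image in $G$ of the fundamental group of a fiber is therefore a normal subgroup. For the fiber containing $p(x)-q(y)-t$, with $(p,q)$ generic, this image is generated by the $\sigma_{ij}$. Since $\Delta$ is irreducible and projective space is simply connected, $G$ is normally generated by a single loop around $\Delta$. Hence the $\sigma_{ij}$ generate $G$.

\smallskip
\noindent\textbf{Step 3: Commutation relations.}
If $t_{ij}=t_{kl}$ for some $(p,q)$, then $\sigma_{ij}$ and $\sigma_{kl}$ lie in the image of one abelian local group, and so they commute. The equation to be solved is
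\[c_k(p)-c_i(p)=c_l(q)-c_j(q).\]
It has a solution when $|i-k|\ge2$ or $|j-l|\ge2$, by Step~1. If both indices are even, let $p=q$ be the monic Chebyshev polynomial. Its critical values $c_i$ depend only on the parity of $i$, so $t_{ij}=t_{kl}=0$. This proves (3).

\smallskip
\noindent\textbf{Step 4: Braid relations.}
We treat $(i,j)$ and $(i+1,j)$; the other case is the same with $q$ in place of $p$. Fix real numbers
\[x_1<\dots<x_{i-1}<\xi<x_{i+2}<\dots<x_{d-1},\]
and define $p_s$ by
\[p_s'(x)=d\big((x-\xi)^2-s\big)\prod_{r\ne i,i+1}(x-x_r),\qquad p_s(\xi)=0.\]
Then $p_s\in\cR$ for small $s>0$. For a generic choice of the $x_r$ and of $q$, the curve $p_0(x)-q(y)=-c_j(q)$ has an ordinary cusp at $(\xi,y_j)$ and no other singular point.

The derivative of $p_s$ with respect to $s$ has a simple zero at $\xi$. So the family $p_s(x)-q(y)=t$, with complex parameters $(s,t)$, is a versal deformation of this cusp. For small $s>0$, the loops $\sigma_{ij}$ and $\sigma_{i+1,j}$ in the $t$-plane form a distinguished system of loops for the singularity $A_2$. Such loops satisfy the braid relation, and their vanishing cycles intersect once; see \cite[Part~I]{AGV}. This proves (2).
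\end{proof}

Since $I$ is connected, the braid relations show that all the $\sigma_{ij}$ are conjugate. We call their conjugates \emph{meridians}. For a meridian $u$, write $\rho(u)=T_{a_u}$; the curve $a_u$ is nonseparating. Put
\[\Lambda=I\setminus\{(1,1),(1,2),(2,1)\}.\]
This set is connected, and all of its elements are apart from $(1,1)$.

\begin{definition}
An ordered pair $(u,v)$ of meridians is \emph{standard} if it is simultaneously conjugate in $G$ to $(\sigma_{11},\sigma_{33})$.
\end{definition}

\begin{lemma}\label{lem: standard}
The following pairs are standard:
\begin{enumerate}
\item every ordered pair formed from two of $\sigma_{11},\sigma_{13},\sigma_{31},\sigma_{33},\sigma_{22}$;
\item $(\sigma_{11},\sigma_{ij})$ for $(i,j)\in\Lambda$, as well as $(\sigma_{33},\sigma_{12})$ and $(\sigma_{33},\sigma_{21})$.
\end{enumerate}
In particular, if $(u,v)$ is standard, then so is $(v,u)$.
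\end{lemma}
\begin{proof}
Suppose that $v$ and $v'$ satisfy the braid relation and both commute with $u$. Then conjugation by $vv'$ fixes $u$ and takes $v$ to $v'$. So we may move one index of a pair through a connected set of indices apart from the other, without changing the conjugacy class of the pair.

For each of the four corners of $\{1,2,3\}^2$, the six indices of this square that are apart from the corner form a connected set. This set contains the center and the other three corners. Changing one entry at a time, we can pass from any ordered pair of corners to any other, and also to any pair consisting of a corner and the center. This proves (1).

For (2), move the second entry of $(\sigma_{11},\sigma_{33})$ through $\Lambda$, and move the second entry of $(\sigma_{33},\sigma_{11})$ to a neighbor.
\end{proof}

For a permutation $\tau$, let $\supp(\tau)$ be the set of points that it moves.

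\begin{lemma}\label{lem: permutations}
Let $\tau,\beta_1,\beta_2,\beta_3$ be permutations of a finite set. Suppose that $\tau\beta_i\tau=\beta_i\tau\beta_i$ for each $i$, and that the $\beta_i$ have pairwise disjoint supports. Then all four permutations are trivial.
\end{lemma}
\begin{proof}
If $\beta_i$ fixes both $x$ and $\tau x$, the braid relation gives $\tau^2x=\tau x$, so $\tau x=x$. Thus $J_i=\supp(\tau)\cap\supp(\beta_i)$ satisfies
\[\supp(\tau)\subset J_i\cup\tau^{-1}(J_i).\]
The three sets $J_i$ are disjoint, and each contains at least half of $\supp(\tau)$. Hence $\tau$ is trivial. The braid relations then show that the $\beta_i$ are trivial.
\end{proof}

For the rest of Section~\ref{sec: 3}, suppose for contradiction that $\phi\colon G\to\Mod(S,P)$ is a lift. Fix a complete hyperbolic metric of finite area on $S\setminus P$, and represent essential curves in $S\setminus P$ by geodesics.

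A \emph{marked disk} is a closed disk in $S$ bounded by a simple closed geodesic of $S\setminus P$. Its \emph{weight} is the number of points of $P$ that it contains, and is at least $2$. If one marked disk is properly contained in another, then it has smaller weight, since distinct geodesics are not isotopic. Through $\phi$, the group $G$ acts on $P$ and on the set of marked disks.

\begin{lemma}\label{lem: no fixed}
No point of $P$ and no marked disk is fixed by all of $G$.
\end{lemma}
\begin{proof}
If $G$ fixes a point, forget the other marked points. If $G$ fixes a marked disk, collapse it to a point and forget the remaining marked points. In both cases we obtain a lift $G\to\Mod(S,\{*\})$.

By Earle--Eells \cite{EE}, oriented $S$-bundles are classified by a $K(\Mod(S),1)$, and the total space of the universal bundle is a $K(\Mod(S,\{*\}),1)$. So the classifying map of $E_{d,2}\to U$ lifts to this total space. This gives a continuous section, contradicting Theorem~\ref{thm: divisibility}.
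\end{proof}

\subsection{Restriction of the lift to the centralizer of a meridian}\label{sec: 3.2}
Put $a=a_{11}$ and $H=H_1(S;\QQ)$. Let $Q$ be the subgroup of $G$ generated by $\sigma_{11}$ and the $\sigma_{ij}$ with $(i,j)\in\Lambda$. It centralizes $\sigma_{11}$ and preserves the filtration
\[0\subset\QQ[a]\subset[a]^\perp\subset H.\]
This is the restriction to $Q$ of the bi-affine representation of the cut surface studied in \cite[Section~2.3]{Zhong}. The next lemma is the form of non-splitting that we need.

\begin{lemma}\label{lem: span}
The classes $[a_{ij}]$ with $i\ge2$ form a basis of $H$. The classes $[a_{ij}]$ with $(i,j)\in\Lambda$ span $[a]^\perp$.
\end{lemma}
\begin{proof}
There are $(d-2)(d-1)=2g$ classes with $i\ge2$. Suppose that they satisfy a nontrivial relation $\sum m_{ij}[a_{ij}]=0$, and let $i\ge2$ be the first row with a nonzero coefficient. Intersect the relation with $a_{i-1,j}$. Only $m_{i,j-1}$, $m_{ij}$ and $m_{i,j+1}$ can contribute, and $m_{ij}$ appears with coefficient $\pm1$.

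If $i+j$ is odd, then $(i-1,j)$ and $(i,j\pm1)$ are even, and hence apart. So $m_{ij}=0$ whenever $i+j$ is odd. If $i+j$ is even, we now know that $m_{i,j\pm1}=0$, so again $m_{ij}=0$. This contradicts the choice of $i$.

The set $\Lambda$ contains all indices with $i\ge2$ except $(2,1)$. Its classes therefore span a subspace of dimension at least $2g-1$. They lie in $[a]^\perp$, which has dimension $2g-1$.
\end{proof}

Since $(\sigma_{22},\sigma_{33})$ is standard, Lemma~\ref{lem: span} shows that $a_u$ and $a_v$ are not isotopic for any standard pair $(u,v)$.

\begin{corollary}\label{cor: fill}
Let $c$ be an essential simple closed curve in the closed surface $S$ whose isotopy class has a finite orbit under $\rho(Q)$. Then $c$ is isotopic to $a$.
\end{corollary}
\begin{proof}
A curve with a finite orbit under a Dehn twist can be made disjoint from the twisting curve. Suppose that $c$ is not isotopic to $a$, and put all curves in minimal position. Let $Y$ be the union of the $a_{ij}$ with $(i,j)\in\Lambda$. Then $Y$ is connected, and $Y$, $a$ and $c$ are pairwise disjoint. By Lemma~\ref{lem: span}, the image of $H_1(Y;\QQ)$ in $H$ is $[a]^\perp$. Hence $[c]\in\QQ[a]$.

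If $c$ is separating, then $Y$ lies on one side of $c$, whose homology has dimension at most $2g-2$. Otherwise $a$ and $c$ form a bounding pair, and $Y$ lies on one side of $a\cup c$, whose homology has dimension at most $2g-3$. Both contradict $\dim[a]^\perp=2g-1$.
\end{proof}

We recall the following from Nielsen--Thurston theory \cite{BLM,Ivanov}. Every $f\in\Mod(S,P)$ has a \emph{canonical reduction system} $\CRS(f)$. It is a finite, possibly empty, set of disjoint essential curves in $S\setminus P$, with these properties:
\begin{enumerate}
\item[(R1)] $\CRS(hfh^{-1})=h(\CRS(f))$ for every $h\in\Mod(S,P)$.
\item[(R2)] No curve with a finite $f$-orbit crosses a curve of $\CRS(f)$.
\item[(R3)] If $f$ preserves a component of the complement of $\CRS(f)$, then the induced mapping class of this component, regarded as a punctured surface, is periodic or pseudo-Anosov.
\end{enumerate}
We also use that the centralizer of a pseudo-Anosov mapping class is virtually cyclic \cite{Ivanov}.

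For a meridian $u$, put $R(u)=\CRS(\phi(u))$. By (R1), the group $Q$ preserves $R(\sigma_{11})$. So by Corollary~\ref{cor: fill} and conjugation, each curve of $R(u)$ either bounds a marked disk or is isotopic in $S$ to $a_u$.

\begin{definition}\label{def: support}
Let $A(u)$ be the smallest closed annulus in $S$ containing the curves of $R(u)$ that are isotopic to $a_u$. If there is only one such curve, $A(u)$ is that curve, and if there is none, $A(u)$ is empty. Let $\cD(u)$ be the set of maximal elements among the marked disks that are bounded by curves of $R(u)$ and disjoint from $A(u)$. The \emph{support} of $u$ is the disjoint union
\[Z(u)=A(u)\cup\bigcup_{D\in\cD(u)}D.\]
\end{definition}

By (R1), these constructions are equivariant under conjugation in $G$, up to isotopy.

\begin{proposition}\label{prop: support}
Let $u$ be a meridian. Then $A(u)$ is nonempty, and $u$ fixes
\begin{enumerate}
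\item every point of $P$ outside $Z(u)$;
\item every disk in $\cD(u)$;
\item every marked disk whose boundary is disjoint from $Z(u)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $u=\sigma_{11}$. The surface $M=S\setminus Z(u)$ is the only component of the complement of $R(u)$ that has positive genus, so it is preserved by $Q$. Let $\overline M$ be the closed surface obtained by adding one point at each end of $M$. Let $P'$ be the union of these points and $P\cap M$. We obtain a homomorphism
\[\overline\phi\colon Q\longrightarrow\Mod(\overline M,P').\]
As a representation of $Q$, the space $H_1(\overline M;\QQ)$ is $H$ if $A(u)$ is empty, and is the core $[a]^\perp/\QQ[a]$ otherwise.

In either case, $\sigma_{22}$ and $\sigma_{23}$ act on this space by transvections that generate a copy of $\SL_2(\ZZ)$. So the centralizer of $\overline\phi(u)$ is not virtually cyclic, and $\overline\phi(u)$ is not pseudo-Anosov. By (R3) it is periodic. Since $T_a$ has infinite order on $H$, it follows that $A(u)$ is nonempty.

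Now $\overline\phi(u)$ is represented by a homeomorphism of $(\overline M,P')$ of finite order \cite[Theorem~7.1]{Primer}. It acts trivially on $H_1(\overline M;\QQ)=[a]^\perp/\QQ[a]$, so its Lefschetz number is $2-2(g-1)<0$. A nontrivial orientation-preserving homeomorphism of finite order has only fixed points of index $1$. Therefore $\overline\phi(u)$ is the identity. In particular, it fixes every point of $P'$ and every curve in $\overline M\setminus P'$. This gives (1), (2) and (3).
\end{proof}

\subsection{Obstruction to overlapping supports}\label{sec: 3.3}
Commutation alone does not prevent a disk of one meridian from lying inside the support of another. We now rule this out for standard pairs.

\begin{proposition}\label{prop: disjoint}
If $(u,v)$ is a standard pair, then $Z(u)\cap Z(v)=\emptyset$.
\end{proposition}
\begin{proof}
Let $(u,v)$ be standard. Since $u$ and $v$ commute, (R1) and (R2) show that no curve of $R(u)$ crosses a curve of $R(v)$. If $Y$ is a component of $Z(v)$, then a simple closed curve in $Y$ that bounds a disk in $S$ bounds that disk in $Y$. Therefore, for every $D\in\cD(u)$,
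\begin{equation}\label{eq: dichotomy}
D\subset Y\qquad\text{or}\qquad\partial D\cap Y=\emptyset.
\end{equation}

Let $\cD_k(u)$ be the set of disks of weight $k$ in $\cD(u)$. Let $Z_k(u)$ be the union of $A(u)$ and the disks of weight at least $k$ in $\cD(u)$, so that $Z_2(u)=Z(u)$. We prove by descending induction on $k$ that
\begin{equation}\label{eq: induction}
Z_k(u)\cap Z_k(v)=\emptyset\qquad\text{for every standard pair }(u,v).
\end{equation}
For $k>|P|$, this says that $A(u)$ and $A(v)$ are disjoint. Since $a_u$ and $a_v$ are not isotopic, neither annulus contains a boundary curve of the other. Their boundaries do not cross, so the annuli are disjoint.

Now let $k\ge2$, and assume \eqref{eq: induction} for $k+1$. Put
\begin{equation}\label{eq: tripod}
u_0=\sigma_{31},\qquad w=\sigma_{12},\qquad v_1=\sigma_{11},\qquad v_2=\sigma_{13},\qquad v_3=\sigma_{22}.
\end{equation}
By Proposition~\ref{prop: generators}, each $v_i$ satisfies the braid relation with $w$, and $w,v_1,v_2,v_3$ all commute with $u_0$. By Lemma~\ref{lem: standard}, any two of $u_0,v_1,v_2,v_3$ form a standard pair. Each of the next three steps makes a claim about all standard pairs $(u,v)$. Since standard pairs are conjugate, it suffices to check each claim for one of them.

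\smallskip
\noindent\textbf{Step 1: $v$ fixes every disk in $\cD_k(u)$.}
The elements $w,v_1,v_2,v_3$ permute the finite set $\cD_k(u_0)$. Let $D\in\cD_k(u_0)$ be a disk that is not contained in $Z_{k+1}(v_i)$. By \eqref{eq: dichotomy}, either $\partial D$ is disjoint from $Z(v_i)$, or $D$ lies in a disk of $\cD(v_i)$ of weight at most $k$. In the second case $D$ equals that disk. In both cases $v_i$ fixes $D$, by Proposition~\ref{prop: support}.

So $v_i$ moves only disks contained in $Z_{k+1}(v_i)$. These three regions are pairwise disjoint by the induction hypothesis. Lemma~\ref{lem: permutations} now shows that $w,v_1,v_2,v_3$ all act trivially on $\cD_k(u_0)$.

\smallskip
\noindent\textbf{Step 2: No disk in $\cD_k(u)$ is contained in $Z_{k+1}(v)$.}
Suppose that $D\in\cD_k(u_0)$ is contained in $Z_{k+1}(v_1)$. The element $\gamma=(wv_2)(v_1w)$ conjugates $v_1$ to $v_2$, and it fixes $D$ by the proof of Step~1. Hence $D$ is also contained in $Z_{k+1}(v_2)$. This contradicts the induction hypothesis.

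\smallskip
\noindent\textbf{Step 3: $\cD_k(u)$ and $\cD_k(v)$ have no disk in common.}
Suppose that $D\in\cD_k(\sigma_{11})\cap\cD_k(\sigma_{33})$. We apply Step~1 to the standard pairs listed in Lemma~\ref{lem: standard}. Since $D\in\cD_k(\sigma_{11})$, it is fixed by $\sigma_{ij}$ for every $(i,j)\in\Lambda$. Since $D\in\cD_k(\sigma_{33})$, it is fixed by $\sigma_{11}$, $\sigma_{12}$ and $\sigma_{21}$. Thus $D$ is fixed by $G$, contradicting Lemma~\ref{lem: no fixed}.

\smallskip
\noindent\textbf{Step 4: Completing the induction.}
By the induction hypothesis and the symmetry of standard pairs, it suffices to show that a disk $D\in\cD_k(u)$ is disjoint from every component $Y$ of $Z_k(v)$. Steps~2 and~3 exclude $D\subset Y$. So $\partial D\cap Y=\emptyset$ by \eqref{eq: dichotomy}, and $Y$ is either disjoint from $D$ or contained in its interior. The interior of $D$ contains no curve that is essential in $S$, and no marked disk of weight at least $k$. Hence $Y$ is disjoint from $D$.
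\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm: no lift}}\label{sec: 3.4}
Consider the action on $P$ of the elements $w,v_1,v_2,v_3$ in \eqref{eq: tripod}. By Proposition~\ref{prop: support}, the points moved by $v_i$ lie in $Z(v_i)$. These three supports are pairwise disjoint by Proposition~\ref{prop: disjoint}. By Lemma~\ref{lem: permutations}, $w$ acts trivially on $P$.

The group $G$ is generated by conjugates of $w$, so it acts trivially on $P$. Since $P$ is nonempty, this contradicts Lemma~\ref{lem: no fixed}. Theorem~\ref{thm: no lift} follows.\qed

\section{Multisections of the universal plane curve}\label{sec: 4}
We now return to the point-choosing problem.

\begin{theorem}\label{thm: plane}
Let $d\ge1$. The bundle $E_{d,2}\to U_{d,2}$ has an $n$-multisection for some $n\ge1$ if and only if $d=3$.
\end{theorem}
\begin{proof}
For $d=3$, the flexes give a $9$-multisection. Suppose that $d\ne3$, and that $Y\subset E_{d,2}$ is the set of points of a multisection. Then $Y\to U_{d,2}$ is a finite covering.

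\smallskip
\noindent\textbf{(1) The case $d\ge4$.}
Locally over $U_{d,2}$, the set $Y$ consists of $n$ distinct points moving continuously in a fixed surface. So $(E_{d,2},Y)$ is a locally trivial bundle of pairs, with fiber $(S,P)$ where $|P|=n$. Its monodromy is a lift of $\rho$ to $\Mod(S,P)$. This contradicts Theorem~\ref{thm: no lift}.

\smallskip
\noindent\textbf{(2) The case $d=2$.}
We have $U_{2,2}=\PGL_3(\CC)/\SO_3(\CC)$, and $\SO_3(\CC)$ is connected. So $\pi_1(U_{2,2})$ is a quotient of $\pi_1(\PGL_3(\CC))=\ZZ/3\ZZ$. Every component of $Y$ therefore has odd degree over $U_{2,2}$. This contradicts Theorem~\ref{thm: divisibility}.

\smallskip
\noindent\textbf{(3) The case $d=1$.}
The space $U_{1,2}$ is a projective plane. It is simply connected, so every component of $Y$ is a section. A section gives a topological line subbundle of the tautological bundle of rank $2$. That bundle has total Chern class $1-\eta+\eta^2$, so we would obtain integers $m,m'$ with $m+m'=-1$ and $mm'=1$. There are no such integers.
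\end{proof}

We end with an algebraic consequence. The Hessian of a smooth cubic always meets the cubic transversally. In higher degree, no curve depending polynomially on the equation has this property.

\begin{corollary}
Let $d\ge4$ and $m\ge1$. Let $K(F;x)$ be a polynomial that is homogeneous in the coefficients of a ternary form $F$ of degree $d$, and homogeneous of degree $m$ in $x=(x_0,x_1,x_2)$. Then there is a smooth curve $\{F=0\}$ on which $K(F;\cdot)$ vanishes identically or has a multiple zero.
\end{corollary}
\begin{proof}
Otherwise, the zeros of $K(F;\cdot)$ on $\{F=0\}$ form an $md$-multisection, by B\'ezout's theorem and the implicit function theorem. This contradicts Theorem~\ref{thm: plane}.
\end{proof}

\end{document}
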